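\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gt}{\mathcal{G}_{\mathrm{tight}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\iso}{\operatorname{Iso}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Kst}{\textup{(K$^*$)}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Condition (K) for arbitrary inverse semigroups]{Condition (K) for arbitrary inverse semigroups and the ideals of their tight algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LaLonde, Milan, and Scott proved that a Hausdorff inverse semigroup with the trapping condition satisfies Condition (K) exactly when its tight groupoid is strongly effective. We characterize strong effectiveness for every inverse semigroup with zero, give an intrinsic form of Condition (K), and disprove their conjecture about such a form. We then give necessary and sufficient conditions for the saturated ideals to parametrize the ideals of the Steinberg algebra or the tight $C^*$-algebra. Finally, we show that amenability is necessary for this parametrization when the $C^*$-algebra is locally reflexive and the groupoid is Hausdorff or has amenable isotropy.
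\end{abstract}

\maketitle

\section{Introduction}

The ideals of the $C^*$-algebra of a row-finite graph are indexed by saturated hereditary sets of vertices precisely when the graph satisfies Condition (K). LaLonde, Milan, and Scott \cite{LMS} carried this picture over to an inverse semigroup $S$ with zero. They say that $S$ satisfies Condition (K) if its quotient by each saturated ideal satisfies an analogue of Condition (L). Their main theorem \cite[Theorem 5.2]{LMS} states that, if $S$ is Hausdorff and its semilattice has the trapping condition, then
\[
 S \text{ satisfies Condition (K)} \iff \Gt(S) \text{ is strongly effective.}
\]
When the semilattice also admits finite covers, they deduce that saturated ideals parametrize the basic ideals of the Steinberg algebra and, assuming amenability, the ideals of $C^*(\Gt(S))$ \cite[Theorems 5.4 and 5.6]{LMS}. They ask for an intrinsic form of Condition (K), and conjecture that it consists of $S$ being fundamental together with a property of the semilattice.

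Much is known on the groupoid side. Ideals are related to open invariant sets in \cite{BCFS,BL,CEHS} for Hausdorff groupoids, and by Kwa\'sniewski and Meyer \cite{KM,KM2} for non-Hausdorff ones. Simplicity in the non-Hausdorff case is treated in \cite{CEPSS} and by Steinberg and Szak\'acs \cite{SS}. These results do not settle how the closed invariant sets of $\Gt(S)$ relate to the Rees quotients of $S$. Without trapping, there can be closed invariant sets that no Rees quotient detects.

In this paper we determine the role of each hypothesis in \cite{LMS}. We introduce Condition \Kst, which refers only to the multiplication of $S$ and to finite subsets of $S$, and prove that for \emph{every} $S$,
\[
 S \text{ satisfies Condition \Kst} \iff \Gt(S) \text{ is strongly effective.}
\]
Under the hypotheses of \cite{LMS}, Conditions \Kst{} and (K) agree. They can differ if either hypothesis is dropped. We also give an intrinsic form of Condition (K) itself, valid for every $S$, and we show that the conjecture is false.

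After the preliminaries in Section 2, we characterize Condition (L) in Section 3. In Section 4 we locate the closed invariant sets relative to the Rees quotients. This leads to a \emph{weak trapping condition}, which is necessary and sufficient for saturated ideals to correspond to open invariant sets. Finite covers are not needed. Section 5 contains the results on Conditions (K) and \Kst{} (Theorems \ref{thm:intrinsic} and \ref{thm:main}) and the counterexamples.

Section 6 treats the Steinberg algebra and the tight $C^*$-algebra together. Condition (K) alone partitions their ideals into explicit intervals, one for each saturated ideal (Theorem \ref{thm:intervals}). Theorem \ref{thm:ideals} says exactly when all the intervals are single points.

In the $C^*$-case that criterion has an analytic ingredient, which includes equality of the full and reduced algebras. This equality does not imply amenability in general \cite{Willett}. Kranz \cite{Kranz} proved that it does for Hausdorff \'etale groupoids that are strongly amenable at infinity. In Section 7 we show, for ample groupoids, that local reflexivity of the $C^*$-algebra suffices, and we allow non-Hausdorff groupoids with amenable isotropy. Thus, if $\Gt(S)$ is Hausdorff with locally reflexive (for instance, exact) reduced $C^*$-algebra, then saturated ideals parametrize the ideals of $C^*(\Gt(S))$ if and only if $S$ satisfies Condition (K) and weak trapping and $\Gt(S)$ is amenable.

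\section{Preliminaries}

Throughout, $S$ is a countable inverse semigroup with zero and $E$ is its semilattice of idempotents. Numbered references to \cite{LMS} are to the October 2017 arXiv version. Idempotents are \emph{orthogonal} if their product is $0$. For $f\in E$ we have $f\le s$ if and only if $sf=f$. Also, $fsf=0$ if and only if $f$ is orthogonal to $sfs^*$.

Write $s\mathrel{\mu}t$ if $ses^*=tet^*$ for all $e\in E$. This is a congruence, and $\mu$-related elements satisfy $s^*s=t^*t$ and $ss^*=tt^*$. The semigroup is \emph{fundamental} if $\mu$ is equality. Write $s\lr t$ if each nonzero element below one of $s,t$ has a nonzero common lower bound with the other. This is a congruence in which the class of $0$ is $\{0\}$ \cite[Proposition 3.4]{LMS}.

A finite set $C\subseteq E$ \emph{covers} $e\in E$ if no nonzero $f\le e$ is orthogonal to all of $C$. An ideal $I$ of $S$ is \emph{saturated} if it contains every idempotent covered by a finite subset of $I\cap E$. Following \cite{LMS}, $S$ satisfies \emph{Condition (L)} if $S/{\lr}$ is fundamental, and \emph{Condition (K)} if the Rees quotient $S/I$ satisfies Condition (L) for all saturated $I$. The \emph{trapping condition} asks that, whenever $0<f<e$, the idempotent $e$ be covered by $f$ and finitely many idempotents below $e$ orthogonal to $f$.

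\subsection{Groupoids}
Our groupoids are second countable and ample, with Hausdorff unit space. They need not be Hausdorff. For such a groupoid $H$ we write $r,d$ for the range and source maps, and $H_y=d^{-1}(y)$. A compact open bisection $B$ induces a homeomorphism $\alpha_B:d(B)\to r(B)$.

We call $H$ \emph{effective} if the interior of $\iso(H)$ is $H^{(0)}$, and \emph{strongly effective} if its reduction to each closed invariant set is effective. It is \emph{topologically free} if $\iso(H)\setminus H^{(0)}$ has empty interior. Effective groupoids are topologically free. The converse holds when $H$ is Hausdorff, since $H^{(0)}$ is then closed.

A unit is \emph{free} if its isotropy group is trivial. The groupoid $H$ is topologically free if and only if the free units are dense. Indeed, the non-free units form the union of countably many closed sets $\{y\in d(B):\alpha_B(y)=y\}\setminus B$, and topological freeness says that all such sets have empty interior. Now apply Baire's theorem.

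\subsection{The tight groupoid}
Let $X$ be the space of tight filters of $E$, and let $\G=\Gt(S)$ be the groupoid of germs $[s,F]$ of the action $\beta$ of $S$ on $X$. Put
\[
 D^e=\{F\in X:e\in F\},\qquad D(e;C)=D^e\setminus\bigcup_{c\in C}D^c
\]
for finite $C\subseteq E$. The sets $D(e;C)$ form a base of compact open sets. For $V\subseteq D^{s^*s}$, let $\Theta(s,V)=\{[s,F]:F\in V\}$. We use the following standard facts \cite{Exel,ExelPardo}.
\begin{enumerate}
\item[(F1)] The ultrafilters form a dense invariant subset of $X$, and every nonzero idempotent lies in one. An idempotent outside an ultrafilter $F$ is orthogonal to a member of $F$. Hence the sets $D^f$, $f\in F$, form a neighborhood base at $F$.
\item[(F2)] $C$ covers $e$ if and only if $D(e;C)=\emptyset$.
\item[(F3)] $p\in\beta_s(F)$ if and only if $s^*ps\in F$, and $\beta_s(D^f\cap D^{s^*s})=D^{sfs^*}$. The germ $[s,F]$ is a unit if and only if $F$ contains an idempotent below $s$.
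\end{enumerate}
Under the trapping condition the sets $D^e$ alone form a base \cite[Lemma 4.14]{LMS}. If $S$ is Hausdorff in the sense of \cite{LMS}, then $\G$ is Hausdorff.

\subsection{Algebras}
Fix a nonzero commutative unital ring $R$. The Steinberg algebra $A_R(H)$ is spanned by the indicator functions $1_B$ of compact open bisections. The full $C^*$-algebra $C^*(H)$ is the enveloping $C^*$-algebra of $A_{\mathbb C}(H)$ \cite{CZ}. We let $\A(H)$ stand for either $A_R(H)$ or $C^*(H)$.

An ideal of $A_R(H)$ is \emph{basic} if it contains $1_V$ whenever it contains $c1_V$ with $0\ne c\in R$ and $V\subseteq H^{(0)}$ compact open \cite{CEHS}. Over a field every ideal is basic. \emph{By an ideal of $\A(H)$ we always mean a basic ideal in the algebraic case and a closed ideal in the $C^*$-case.} We write $\lambda_y$ for the regular representation of $\A(H)$ on the free $R$-module over $H_y$, or on $\ell^2(H_y)$.

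\section{Condition (L) without the Hausdorff Hypothesis}

For Hausdorff $S$, Condition (L) is equivalent to effectiveness of $\G$ \cite[Theorem 3.14]{LMS}. In general it corresponds to topological freeness. Closely related statements appear in \cite[Section 4]{ExelPardo} and \cite[Corollary 4.15]{SS}; we prove the form that we need.

\begin{prop}\label{prop:L}
The following are equivalent.
\begin{enumerate}
\item $S$ satisfies Condition (L).
\item For each nonzero $s\in S$ there is a nonzero idempotent $f\le s^*s$ with $sf=f$ or $fsf=0$.
\item $\G$ is topologically free.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. Suppose (2) fails at $s$. Then $g\,(sgs^*)\ne0$ for every nonzero $g\le s^*s$, and it follows that $f\lr sfs^*$ for every $f\le s^*s$. Taking $f=es^*s$ with $e\in E$, we see that $s$ and $s^*s$ have $\mu$-related images in $S/{\lr}$. By (1), $s\lr s^*s$. A nonzero common lower bound of $s$ and $s^*s$ is an idempotent $f$ with $sf=f$, a contradiction.

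$(2)\Rightarrow(1)$. Suppose the image of $s$ in $S/{\lr}$ is $\mu$-related to an idempotent, which must be the image of $s^*s$. Then $sgs^*\lr g$, and so $gsg\neq0$, for all nonzero $g\le s^*s$. Given $0\ne f\le s^*s$, condition (2) applied to $sf$ therefore yields $0\ne g\le f$ with $sg=g$. This $g$ lies below both $sf$ and $f$, so $s\lr s^*s$. Thus every element of $S/{\lr}$ that is $\mu$-related to an idempotent is idempotent. If $x\mathrel\mu y$ in $S/{\lr}$, then $x^*y\mathrel\mu x^*x$, whence $x^*y=x^*x$ and $y=xx^*y=x$.

$(2)\Rightarrow(3)$. By (F1), a nonempty open subset of $\G$ contains $\Theta(s,D^{s^*s})$ for some $s\ne0$. Choose $f$ as in (2). The germs of $s$ over $D^f$ are units if $sf=f$, and lie outside $\iso(\G)$ if $fsf=0$.

$(3)\Rightarrow(2)$. Suppose (2) fails at $s$. By (F3), $\Theta(s,D^{s^*s})$ contains no unit. If $\beta_s$ moved an ultrafilter, (F1) would give a nonzero $f\le s^*s$ with $D^f\cap D^{sfs^*}=\emptyset$, that is, $fsf=0$. By density, $\beta_s$ fixes all of $D^{s^*s}$. This contradicts (3).
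\end{proof}

\section{Saturated Ideals and Groupoid Reductions}

A saturated ideal $I$ determines two closed invariant sets of filters. The first is
\[
 Y_I=X\setminus U_I,\qquad\text{where } U_I=\bigcup_{e\in I\cap E}D^e .
\]
For the second, identify the filters of $E(S/I)$ with the filters of $E$ disjoint from $I$. This identifies the universal groupoid of $S/I$ with a closed reduction of that of $S$ \cite[Theorem 4.10]{LMS}. Let $Z_I$ be the tight filter space of $S/I$, viewed in this way. It is the closure of the set of filters that are maximal among those disjoint from $I$.

In the other direction, a closed invariant set $Y\subseteq X$ determines
\[
 k(Y)=\{s\in S:D^{s^*s}\cap Y=\emptyset\}.
\]
This is an ideal by invariance, and it is saturated by (F2).

\begin{prop}\label{prop:between}
Let $I$ be a saturated ideal. Then $Z_I\subseteq Y_I$ and $\Gt(S/I)\cong\G|_{Z_I}$. A closed invariant set $Y\subseteq X$ satisfies $k(Y)=I$ if and only if $Z_I\subseteq Y\subseteq Y_I$.
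\end{prop}

\begin{proof}
If $D^e\subseteq U_I$, then by compactness and (F2) a finite subset of $I\cap E$ covers $e$, so $e\in I$. Hence $k(Y_I)=I$.

Suppose $k(Y)=I$. Clearly $Y\subseteq Y_I$. Let $F$ be maximal among filters disjoint from $I$. The compact sets $D^e\cap Y$, $e\in F$, are nonempty and directed downward, so some $F'\in Y$ contains $F$. As $F'$ is disjoint from $I$, we get $F=F'\in Y$. Thus $Z_I\subseteq Y$.

Taking $Y=Y_I$ shows that $Z_I\subseteq Y_I\subseteq X$, and so $\Gt(S/I)\cong\G|_{Z_I}$. Finally, $k(Z_I)=I$ by (F1) for $S/I$. Since $k$ reverses inclusions, $k(Y)=I$ for every $Y$ between $Z_I$ and $Y_I$.
\end{proof}

\begin{defn}
We say that $S$ has the \emph{weak trapping condition} if the following holds for each saturated ideal $I$, each $e\in E$, and each finite $C\subseteq E$. If $C$ covers $e$ in $S/I$, then $C\cup C'$ covers $e$ in $S$ for some finite $C'\subseteq I\cap E$.
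\end{defn}

The next result sharpens \cite[Theorem 4.17]{LMS}; see also \cite[Lemma 7.7]{Lenz}.

\begin{thm}\label{thm:weak}
The following are equivalent, and they hold if $E$ has the trapping condition.
\begin{enumerate}
\item $S$ has the weak trapping condition.
\item $Z_I=Y_I$ for every saturated ideal $I$.
\item $I\mapsto U_I$ is a bijection from the saturated ideals of $S$ onto the open invariant subsets of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
By (F2) for $S/I$, the set $C$ covers $e$ in $S/I$ exactly when $D(e;C)$ misses $Z_I$. By compactness, a suitable $C'$ exists exactly when $D(e;C)$ misses $Y_I$. Since the sets $D(e;C)$ form a base, (1) and (2) are equivalent. The equivalence of (2) and (3) is immediate from Proposition \ref{prop:between}. Under trapping, an open invariant set $U$ is a union of sets $D^e$, so $U=U_I$ for $I=k(X\setminus U)$.
\end{proof}

Weak trapping is strictly weaker than trapping. For example, it is automatic when $\{0\}$ and $S$ are the only saturated ideals, as for the polycyclic monoid on infinitely many generators. In a graph inverse semigroup it fails whenever there is a breaking vertex in the sense of \cite{BHRS}.

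\begin{rem}
The finite cover hypothesis of \cite[Definition 4.12]{LMS} asks that each $I\cap E$ contain a finite set covering all of its members. This makes each $U_I$ compact. Together with trapping, it makes every open invariant set compact open, so that $X$ is a finite union of minimal clopen invariant sets. Thus \cite[Theorem 5.6]{LMS}, as stated, yields only finite direct sums of simple algebras. The results below have no such restriction.
\end{rem}

\section{Condition (K) and Strong Effectiveness}

We begin with an intrinsic form of Condition (K). For $s\in S$, put $I_0(s)=\{0\}$, and let $I_{n+1}(s)$ be the smallest saturated ideal containing
\[
 \{f\in E: f\le s^*s,\text{ and } sf=f \text{ or } fsf\in I_n(s)\}.
\]
Explicitly, $x\in I_{n+1}(s)$ if and only if $x^*x$ is covered by finitely many idempotents $tft^*$, with $t\in S$ and $f$ in the displayed set.

\begin{thm}\label{thm:intrinsic}
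For any $S$, the following are equivalent.
\begin{enumerate}
\item $S$ satisfies Condition (K).
\item Every $s\in S$ belongs to $I_n(s)$ for some $n$.
\item $\G|_{Z_I}$ is topologically free for every saturated ideal $I$.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions \ref{prop:L} and \ref{prop:between} give $(1)\Leftrightarrow(3)$. Call a saturated ideal $I$ \emph{$s$-closed} if it contains every idempotent $f\le s^*s$ with $sf=f$ or $fsf\in I$. By Proposition \ref{prop:L}, $S/I$ fails Condition (L) exactly when $I$ is $s$-closed for some $s\notin I$. The ideals $I_n(s)$ increase, and their union is the smallest $s$-closed saturated ideal. This proves $(1)\Leftrightarrow(2)$.
\end{proof}

Strong effectiveness also involves the closed invariant sets that are not of the form $Z_I$. For $s\in S$ and finite $C\subseteq E$, let
\[
 E(s;C)=\{f\in E: 0\ne f\le s^*s \text{ and } fc=0\text{ for all }c\in C\}.
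\]
Say that an idempotent \emph{separates} two others if it lies above one and is orthogonal to the other.

\begin{defn}
We say that $S$ satisfies \emph{Condition \Kst} if, for each $s\in S$ and finite $C\subseteq E$, there is a finite set $T\subseteq S$ such that every $f\in E(s;C)$ has at least one of the following properties.
\begin{enumerate}
\item[(i)] $fp\ne0$ for some $p\in T\cap E$ with $p\le s$.
\item[(ii)] There are $t\in T$, $p\in T\cap E$, and $h\in E(s;C)$ such that $h\le tft^*$ and $p$ separates $h$ and $shs^*$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $S$ be any inverse semigroup with zero. Then $\Gt(S)$ is strongly effective if and only if $S$ satisfies Condition \Kst.

Condition \Kst{} implies Condition (K). The converse holds if $\Gt(S)$ is Hausdorff and $S$ has the weak trapping condition.
\end{thm}

\begin{proof}
Given $s$ and $C$, put
\[
 V=D(s^*s;C),\qquad O=\bigcup_{p\in E,\ p\le s}D^p,\qquad M=\{F\in V:\beta_s(F)\ne F\}.
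\]
Let $[M]$ be the union of the orbits that meet $M$; it is open and invariant. We claim that $\G$ is strongly effective if and only if
\begin{equation}\label{eq:star}
 V\subseteq O\cup[M]\quad\text{for all } s \text{ and } C.
\end{equation}

Suppose $\G$ is strongly effective, and let $Y=X\setminus[M]$. The set $\Theta(s,V\cap Y)$ is open in $\G|_Y$ and lies in its isotropy. It therefore consists of units, and $V\cap Y\subseteq O$ by (F3).

Conversely, assume \eqref{eq:star}. Let $Y$ be closed and invariant, and let $\gamma$ be an interior point of $\iso(\G|_Y)$. Replacing a representative $s$ of $\gamma$ by a suitable $se$, we can find $C$ with
\[
 \gamma\in\Theta(s,V\cap Y)\subseteq\iso(\G|_Y).
\]
Then $Y$ misses $M$, and hence $[M]$. So $V\cap Y\subseteq O$, and $\gamma$ is a unit. This proves the claim.

We now translate \eqref{eq:star}. For $p\in E$, let $M_p$ be the compact open set of $F\in V$ that contain exactly one of $p$ and $s^*ps$. By (F3), $M=\bigcup_p M_p$. For finite $T\subseteq S$, put
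\[
 W_T=\bigcup_{p\in T\cap E,\ p\le s}D^p\ \cup\bigcup_{t\in T,\ p\in T\cap E}\beta_t^{-1}\bigl(M_p\cap D^{tt^*}\bigr).
\]
These compact open sets increase with $T$, and their union is $O\cup[M]$. As $V$ is compact, $V\subseteq O\cup[M]$ if and only if $V\subseteq W_T$ for some $T$. Since $V\setminus W_T$ is open, (F1) shows that $V\subseteq W_T$ if and only if $D^f$ meets $W_T$ for every $f\in E(s;C)$.

The set $D^f$ meets the first union in $W_T$ exactly when (i) holds. It meets the second exactly when $D^{tft^*}\cap M_p\ne\emptyset$ for some $t\in T$ and $p\in T\cap E$. If (ii) holds, this intersection contains $D^h$ and so is nonempty. Conversely, if it is nonempty, it contains an ultrafilter $F$. Exactly one of $p$ and $s^*ps$ belongs to $F$. By (F1), we can choose $h\in F$ that lies below this one and below $s^*s$ and $tft^*$, and is orthogonal to the other one and to $C$. Then $h\in E(s;C)$ and $p$ separates $h$ and $shs^*$, so (ii) holds. Thus \eqref{eq:star} is equivalent to Condition \Kst.

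If $\G$ is strongly effective, each $\G|_{Z_I}$ is topologically free, so Condition (K) holds by Theorem \ref{thm:intrinsic}. Under weak trapping, every closed invariant set is some $Z_I$. If $\G$ is also Hausdorff, topological freeness of $\G|_{Z_I}$ is the same as effectiveness. This gives the converse.
\end{proof}

Under trapping the condition becomes much shorter.

\begin{cor}\label{cor:trap}
Suppose $E$ has the trapping condition. Then $\Gt(S)$ is strongly effective if and only if, for each $s\in S$, the idempotent $s^*s$ is covered by finitely many idempotents, each of which either lies below $s$ or has the form $tht^*$ with $h\le s^*s$ and $hsh=0$. If $S$ is also Hausdorff, this is equivalent to Condition (K).
\end{cor}

\begin{proof}
The sets $D^e$ form a base, so only $C=\emptyset$ is needed in \eqref{eq:star}. For the same reason, $M$ is the union of the sets $D^h$ with $h\le s^*s$ and $hsh=0$. Hence $[M]$ is the union of the corresponding sets $D^{tht^*}$. Apply compactness and (F2), and then the last part of Theorem \ref{thm:main}.
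\end{proof}

\subsection{Counterexamples}
The first two examples show that neither hypothesis can simply be deleted from \cite[Theorem 5.2]{LMS}. We write $W$ for the set of finite words in $\{a,b\}$ and $\varnothing$ for the empty word.

\begin{exmp}\label{ex:trap}
\emph{A Hausdorff semigroup that satisfies (K) but not \Kst.} Let $\sigma$ interchange the letters $a$ and $b$ in a word. For $u,v\in W$ and $i\in\mathbb Z/2$, define a partial bijection of $W\times(\mathbb Z\setminus\{0\})$ by
\[
 [u,i,v]:(vw,n)\mapsto\bigl(u\,\sigma^i(w),(-1)^in\bigr).
\]
Let $I$ be the set of partial bijections whose domain has at most one point, and let $S$ consist of $I$ and the maps $[u,i,v]$. This is an inverse monoid. Only its idempotents have fixed points, so it is $E^*$-unitary and hence Hausdorff. Put $e_u=[u,0,u]$. The ideals are $\{0\}$, $I$, and $S$. All are saturated, because each $e_u$ has infinite domain.

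Idempotents with one-point domain verify Proposition \ref{prop:L}(2) for $S$. For $S/I$, let $s=[u,i,v]$ be non-idempotent. The equation $v\xi=u\sigma^i(\xi)$ has at most one solution among infinite words $\xi$. If $w$ is a long enough prefix of a non-solution, then $e_{vw}se_{vw}=0$. Thus $S$ satisfies Condition (K).

The filter $F=\{1\}$ is tight, being the limit of the ultrafilters determined by the points $(\varnothing,n)$. Moreover, $D(1;\{e_a,e_b\})\cap Y_I=\{F\}$. So the germ of $[\varnothing,1,\varnothing]$ at $F$ is an isolated, non-unit isotropy element of $\G|_{Y_I}$, and $\G$ is not strongly effective.

Here $F\notin Z_I$. In particular, the identification of $\Gt(S/I)$ with $\G|_{Y_I}$ in \cite[Theorem 4.19]{LMS} needs a hypothesis. By Theorem \ref{thm:weak}, the exact one is weak trapping.
\end{exmp}

\begin{exmp}\label{ex:nonH}
\emph{A semigroup with trapping that satisfies (K) but not \Kst.} Let $\{1,g\}$ be the group of order two. For $x\in\{1,g\}$ and $w\in W$, put $x|_w=1$ if $w$ contains the letter $b$, and $x|_w=x$ otherwise. Let $S$ be the inverse semigroup of the resulting self-similar action, which is trivial on words \cite[Section 6]{LMS}. Its nonzero elements are triples $(u,x,v)$, with
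\[
 (u,x,v)(vw,y,z)=(uw,x|_w\,y,z),\qquad (u,x,v)^*=(v,x,u).
\]
The semilattice is a binary tree with a zero adjoined, so it has trapping. The only ideals are $\{0\}$ and $S$.

Let $s=(u,x,v)$. If $u=v$, then $(ub,1,ub)\le s$. Otherwise, choose $w$ so that neither of $uw,vw$ is a prefix of the other; then $f=(vw,1,vw)$ satisfies $fsf=0$. So Condition (K) holds. However, $(\varnothing,g,\varnothing)$ fixes every filter, and its germ at the ultrafilter of $aaa\cdots$ is not a unit. Hence $\G$ is not effective.
\end{exmp}

We next disprove the conjecture that follows \cite[Definition 5.1]{LMS}.

\begin{prop}
Among Hausdorff inverse semigroups with the trapping condition:
\begin{enumerate}
\item Condition (K) does not imply that $S$ is fundamental;
\item there are two fundamental semigroups with isomorphic semilattices, exactly one of which satisfies Condition (K).
\end{enumerate}
\end{prop}

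\begin{proof}
For (1), take $S=\{0,e,1,g\}$ with $e^2=e$, $g^2=1$, and $ge=eg=e$. Then $g\mathrel\mu1$. The saturated ideals are $\{0\}$ and $S$, and $f=e$ verifies Proposition \ref{prop:L}(2).

For (2), consider two graphs with vertices $v,w$ and two loops at $w$. The first also has two loops at $v$. The second has one loop at $v$, and one edge with source $w$ and range $v$. Their inverse semigroups are Hausdorff and have trivial subgroups, so they are fundamental. Every vertex receives exactly two edges, so each semilattice consists of two full binary trees and a zero.

Each nonzero Rees quotient of the first semigroup is a $0$-direct union of one or two polycyclic monoids on two generators, and satisfies Condition (L). In the second, $w$ generates a saturated ideal whose quotient is the bicyclic monoid with a zero adjoined. This quotient fails Proposition \ref{prop:L}(2).
\end{proof}

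\section{Ideals in the Steinberg Algebra and the Tight $C^*$-Algebra}

Let $\A=\A(\G)$. The following two lemmas are well known; compare \cite{CEPSS,KM,SS}. We include proofs that apply to non-Hausdorff groupoids and to both kinds of algebra.

\begin{lem}\label{lem:restrict}
For a closed invariant set $Y\subseteq X$, restriction induces a surjection $\A\to\A(\G|_Y)$. Its kernel is generated by the $1_V$ with $V\subseteq X\setminus Y$ compact open.
\end{lem}

\begin{proof}
Each compact open bisection of $\G|_Y$ is a finite disjoint union of restrictions of compact open bisections of $\G$, which gives surjectivity. Suppose $a=\sum c_i1_{B_i}$ vanishes on $\G|_Y$. Each $y\in Y$ has a compact open neighborhood $V$ such that $B_iV=\emptyset$ whenever $y\notin d(B_i)$, and $B_iV=B_jV$ whenever $B_i$ and $B_j$ share an arrow with source $y$. Then $a1_V=0$. Let $K=\bigcup d(B_i)$, and cover $K\cap Y$ by finitely many such sets, with union $V'$. We obtain $a=a1_{K\setminus V'}$, and $K\setminus V'$ misses $Y$. The $C^*$-case follows by passing to enveloping algebras.
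\end{proof}

\begin{lem}\label{lem:free}
Let $y\in X$ be free, and let $\J$ be an ideal of $\A$ with $\lambda_y(\J)\ne0$. Then $1_V\in\J$ for some compact open neighborhood $V$ of $y$.
\end{lem}

\begin{proof}
Let $B$ be a compact open bisection. If $y\in B$, then $VBV=V$ for all small neighborhoods $V$ of $y$. If $y\notin B$, then $B$ contains no arrow from $y$ to $y$, so $VBV=\emptyset$ for all small $V$. Hence each $b$ in the Steinberg algebra satisfies $1_Vb1_V=b(y)1_V$ for small $V$.

Take $a\in\J$ with $\lambda_y(a)\ne0$. After multiplying on both sides by bisections, we may assume that the coefficient $a(y)$ of $\delta_y$ in $\lambda_y(a)\delta_y$ is nonzero. In the algebraic case we are done, because $\J$ is basic. In the $C^*$-case, scale so that $a(y)=1$ and choose $b\in A_{\mathbb C}(\G)$ with $\|a-b\|<1/2$. Then $\|1_Va1_V-1_V\|<1$ for small $V$, so $1_Va1_V$ is invertible in $1_V\A1_V$.
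\end{proof}

Write $1_s$ for the indicator function of $\Theta(s,D^{s^*s})$. These elements span the Steinberg algebra. For a saturated ideal $I$, let $\J_I$ be the span of $\{1_s:s\in I\}$, closed in the $C^*$-case, and let
\[
 \N_I=\bigcap\{\ker\lambda_y: y\in Z_I\text{ is free}\}.
\]
An empty intersection is understood to be $\A$. By inclusion--exclusion, $\J_I$ contains $1_V$ for every compact open $V\subseteq U_I$. So Lemma \ref{lem:restrict} identifies $\J_I$ with the kernel of restriction to $Y_I$. Both $\J_I$ and $\N_I$ are therefore ideals in our sense. For an ideal $\J$ of $\A$, put $S(\J)=\{s\in S:1_s\in\J\}$.

\begin{thm}\label{thm:intervals}
Let $S$ be any inverse semigroup with zero.
\begin{enumerate}
\item For each ideal $\J$ of $\A$, the ideal $I=S(\J)$ is saturated and $\J_I\subseteq\J\subseteq\N_I$.
\item $S(\J_I)=I$ for every saturated ideal $I$.
\item $S$ satisfies Condition (K) if and only if $S(\N_I)=I$ for every saturated ideal $I$.
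\end{enumerate}
Thus, under Condition (K), the ideals $\J$ with $S(\J)=I$ are exactly those between $\J_I$ and $\N_I$.
\end{thm}

\begin{proof}
Let $U$ be the union of the compact open sets $V\subseteq X$ with $1_V\in\J$. It is invariant, and $1_V\in\J$ for every compact open $V\subseteq U$. Hence $I=k(X\setminus U)$ is saturated, and $Z_I\subseteq X\setminus U$ by Proposition \ref{prop:between}. Lemma \ref{lem:free} now gives $\J\subseteq\N_I$. The inclusion $\J_I\subseteq\J$ is clear. For (2), note that $S(\J_I)=k(Y_I)=I$.

The free units of $Z_I$ form an invariant set. So $s\in S(\N_I)$ exactly when $D^{s^*s}$ contains none of them. By (F1) for $S/I$, it follows that $S(\N_I)=I$ if and only if the free units are dense in $Z_I$. Now (3) follows from Theorem \ref{thm:intrinsic}.
\end{proof}

Suppose $H$ is topologically free. Call an element of $\A(H)$ or $C^*_r(H)$ \emph{singular} if it is annihilated by $\lambda_y$ for every free unit $y$. In the Steinberg algebra and in $C^*_r(H)$, these elements form the usual singular ideal \cite{CEPSS,KM,SS}. If $H$ is Hausdorff, this ideal is zero, since a singular element is a continuous function that vanishes on a dense set. The full algebra $C^*(H)$ has no nonzero singular element if and only if $C^*(H)=C^*_r(H)$ and the singular ideal of $C^*_r(H)$ is zero.

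\begin{thm}\label{thm:ideals}
Let $S$ be any inverse semigroup with zero. The following are equivalent.
\begin{enumerate}
\item The map $I\mapsto\J_I$ is a lattice isomorphism from the saturated ideals of $S$ onto the ideals of $\A(\Gt(S))$.
\item $S$ satisfies Condition (K) and the weak trapping condition, and for each saturated ideal $I$ the algebra $\A(\Gt(S/I))$ has no nonzero singular element.
\end{enumerate}
When these hold, $S$ satisfies Condition \Kst.
\end{thm}

\begin{proof}
Assume (2). Since $Z_I=Y_I$, we have $\A/\J_I=\A(\Gt(S/I))$, and $\N_I/\J_I$ is the set of singular elements of this algebra. Thus $\N_I=\J_I$. By Theorem \ref{thm:intervals}, the order-preserving maps $I\mapsto\J_I$ and $\J\mapsto S(\J)$ are mutually inverse.

Assume (1). Then $S(\J)=I$ forces $\J=\J_I$. Fix a saturated ideal $I$, and let $H=\G|_{Z_I}$. The formula
\[
 a\,\delta_y=\sum_{\gamma\in H_y}a(\gamma)\delta_{r(\gamma)}
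\]
defines a representation of $\A(H)$ on the free $R$-module over $Z_I$, or on $\ell^2(Z_I)$. Let $\mathcal K$ be the kernel of its composition with the restriction map $\A\to\A(H)$. Then $\mathcal K$ is an ideal with $S(\mathcal K)=k(Z_I)=I$, so $\mathcal K=\J_I$.

The kernel of the restriction map lies between $\J_I$ and $\mathcal K$, so it also equals $\J_I$. This has two consequences. First, $Z_I=Y_I$, so weak trapping holds. Second, the representation of $\A(H)$ is faithful. It annihilates $1_B-1_{d(B)}$ for every compact open bisection $B\subseteq\iso(H)$, so $H$ is effective.

Every closed invariant set is some $Z_I$, so $\G$ is strongly effective. By Theorem \ref{thm:main}, Conditions \Kst{} and (K) hold. Theorem \ref{thm:intervals}(3) now gives $\N_I=\J_I$, so $\A(H)$ has no nonzero singular element.
\end{proof}

\begin{cor}\label{cor:H}
Suppose $\Gt(S)$ is Hausdorff.
\begin{enumerate}
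\item The map $I\mapsto\J_I$ is a lattice isomorphism onto the basic ideals of $A_R(\Gt(S))$ if and only if $S$ satisfies Condition (K) and weak trapping.
\item It is a lattice isomorphism onto the ideals of $C^*(\Gt(S))$ if and only if, in addition, $C^*(\Gt(S/I))=C^*_r(\Gt(S/I))$ for every saturated ideal $I$.
\end{enumerate}
\end{cor}

\begin{proof}
Each $\Gt(S/I)$ is a reduction of $\Gt(S)$, and so is Hausdorff. Apply Theorem \ref{thm:ideals}.
\end{proof}

This contains \cite[Theorems 5.4 and 5.6]{LMS}, with amenability understood as amenability of the tight groupoid. Example \ref{ex:trap} shows that weak trapping cannot be omitted from Theorem \ref{thm:ideals}(2), and Example \ref{ex:nonH} shows that the condition on singular elements cannot.

\section{The Amenability Hypothesis}

If a groupoid is amenable, so are its closed reductions, and their full and reduced $C^*$-algebras agree; see \cite{ADR} and, for the non-Hausdorff case, \cite{BGHL,BM}. We now prove a converse, which shows that amenability is often forced by the conclusion of Theorem \ref{thm:ideals}.

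We use two sets of known results. First, let $\nu$ be a quasi-invariant probability measure on $Y=H^{(0)}$. Let $Q$ be either $H$ or its orbit equivalence relation, with the measure class induced by $\nu$. A compact open bisection $B$ acts on $L^\infty(Q)$ and $L^\infty(Y)$ by left translation, $\xi\mapsto B\cdot\xi$, where $B\cdot\xi$ vanishes off the part over $r(B)$. An \emph{invariant mean} is a positive unital map
\[
 m:L^\infty(Q)\to L^\infty(Y)
\]
that commutes with these actions and satisfies $m((f\circ r)\xi)=f\,m(\xi)$ for $f\in L^\infty(Y)$. The pair $(Q,\nu)$ is amenable if such a mean exists \cite[Section 3.2]{ADR}. If the orbit relation is amenable for $\nu$ and the isotropy groups are amenable, then $(H,\nu)$ is amenable \cite[Corollary 5.3.33]{ADR}. If $(H,\nu)$ is amenable for every $\nu$, then $H$ is topologically amenable; see \cite[Theorem 3.3.7]{ADR} and, in the non-Hausdorff case, \cite{Kranz2}.

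Second, a $C^*$-algebra $A$ is \emph{locally reflexive} if and only if the canonical map $A^{**}\odot D\to(A\otimes_{\min}D)^{**}$ is min-continuous for every $C^*$-algebra $D$ \cite{EH}. Exact $C^*$-algebras are locally reflexive \cite[Chapter 9]{BO}. Suppose $A$ is locally reflexive, and $\pi,\rho$ are commuting nondegenerate representations of $A$ on a Hilbert space $K$ whose product is min-continuous. Then the product of the inclusion of $\pi(A)''$ with $\rho$ is also min-continuous. By \cite[Proposition 3.6.5]{BO}, there is a unital completely positive map
\begin{equation}\label{eq:trick}
 \Phi:B(K)\to\rho(A)'\quad\text{that is the identity on }\pi(A)''.
\end{equation}
Such a map is automatically a $\pi(A)''$-bimodule map.

The use of an extension theorem to pass from weak containment to amenability goes back to Matsumura \cite{Matsumura} and Kranz \cite{Kranz}. The diagonal state used below is akin to those in the work of Sako \cite{Sako} and Nishikawa \cite{Nishikawa} on property A.

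\begin{thm}\label{thm:amenable}
Let $H$ be a second countable ample groupoid such that $C^*(H)=C^*_r(H)$ and this algebra is locally reflexive. Then the orbit equivalence relation of $H$ is amenable for every quasi-invariant measure. If $H$ is Hausdorff or has amenable isotropy groups, then $H$ is amenable.
\end{thm}

\begin{proof}
Put $A=C^*(H)$ and fix $\nu$. Let $Q$ be the orbit relation or, if $H$ is Hausdorff, $H$ itself. It suffices to construct an invariant mean for each such $Q$. We identify compact open bisections with their indicator functions, and $V,V'$ denote compact open subsets of $Y$.

\emph{Step 1: a state on $A\otimes_{\min}A$.} Let $\kappa$ be the Koopman representation of $A$ on $L^2(Y,\nu)$. Thus $\kappa(B)\zeta=h_B\,(B\cdot\zeta)$, where $h_B^2$ is the density of $(\alpha_B)_*(\nu|_{d(B)})$ with respect to $\nu$. Put $\varphi(a)=\langle\kappa(a)1,1\rangle$. By hypothesis, $\lambda=\bigoplus_y\lambda_y$ is faithful on $A$. So there is a state $\psi$ on $B(\ell^2(H))$ with $\psi\circ\lambda=\varphi$.

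Let $\Delta:\ell^2(H)\to\ell^2(H)\otimes\ell^2(H)$ be the isometry $\delta_\gamma\mapsto\delta_\gamma\otimes\delta_\gamma$, and define
\[
 \omega(z)=\psi\bigl(\Delta^*(\lambda\otimes\lambda)(z)\Delta\bigr),\qquad z\in A\otimes_{\min}A.
\]
The operator $\Delta^*(\lambda(B)\otimes\lambda(C))\Delta$ is left translation by the bisection $B\cap C$. Therefore
\begin{equation}\label{eq:omega}
 \omega(B\otimes C)=\varphi(B\cap C)\quad\text{whenever $B\cap C$ is compact.}
\end{equation}
In particular $\omega(V\otimes V')=\nu(V\cap V')$, and $\omega$ is a state. Its GNS representation is the product of commuting nondegenerate representations $\pi,\rho$ of $A$ on a Hilbert space $K$, with cyclic vector $\Omega$. We have $\pi(V)\Omega=\rho(V)\Omega$, and we may identify
\[
 K_0=\overline{\pi(C_0(Y))\Omega}\quad\text{with}\quad L^2(Y,\nu).
\]
Both $\pi(V)$ and $\rho(V)$ act on $K_0$ as multiplication by $1_V$.

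\emph{Step 2: the diagonal action on $K_0$.} Put $u_B=\pi(B)\rho(B)$. Since $VB\subseteq B$, equation \eqref{eq:omega} gives
\[
 \langle u_B\Omega,\pi(V)\Omega\rangle=\omega(VB\otimes B)=\varphi(VB)=\int_Vh_B\,d\nu .
\]
Thus $h_B$ is the orthogonal projection of $u_B\Omega$ onto $K_0$. Both vectors have squared norm $\nu(d(B))$, so $u_B\Omega=h_B$. Applying this to $BV$ gives
\[
 u_B\pi(V)\Omega=u_{BV}\Omega=\kappa(B)1_V.
\]
Hence $K_0$ reduces $u_B$, and $u_B|_{K_0}=\kappa(B)$.

\emph{Step 3: an action of $L^\infty(Q)$.} We construct a normal unital representation $\sigma$ of $L^\infty(Q)$ on $K$ such that
\begin{equation}\label{eq:cov}
 \sigma(f\circ r)=\pi(f)\quad(f\in C_0(Y)),\qquad \pi(B)\sigma(\xi)\pi(B)^*=\sigma(B\cdot\xi).
\end{equation}

Suppose first that $Q$ is the orbit relation. Represent $C_0(Y\times Y)$ on $K$ by $f\otimes g\mapsto\pi(f)\rho(g)$. By \eqref{eq:omega}, the spectral measure of the vector $\pi(B)\rho(C)\Omega$ is the image of $\nu|_{d(B)\cap d(C)}$ under $y\mapsto(\alpha_B(y),\alpha_C(y))$. This measure is carried by $Q$ and, by quasi-invariance, vanishes on the null sets of $Q$. Such vectors are total in $K$, so the Borel functional calculus defines $\sigma$. The covariance relation holds on $C_0(Y\times Y)$, and therefore for all bounded Borel functions.

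Now suppose that $Q=H$ is Hausdorff. Then \eqref{eq:omega} always applies, and it gives $\langle\pi(a)\Omega,\Omega\rangle=\int_Ya\,d\nu$ for $a\in A_{\mathbb C}(H)$. Hence
\[
 \|\pi(a)\Omega\|^2=\int_Y\sum_{\gamma\in H_y}|a(\gamma)|^2\,d\nu(y).
\]
Also, $\rho(C)\Omega=\pi(C^{-1})u_C\Omega\in\pi(C^{-1})K_0$, so $\Omega$ is cyclic for $\pi$. Thus $K\cong L^2(H)$, with $\pi$ acting by convolution. Let $\sigma$ act by multiplication.

\emph{Step 4: the mean.} Choose $\Phi$ as in \eqref{eq:trick}, and let $m(\xi)$ be the compression of $\Phi(\sigma(\xi))$ to $K_0$. For $f\in L^\infty(Y)$, the operator $\sigma(f\circ r)$ lies in $\pi(A)''$. It commutes with $\sigma(\xi)$, and it is reduced by $K_0$, where it acts as multiplication by $f$. By the bimodule property, $m(\xi)$ commutes with $L^\infty(Y)$ and so belongs to it. The same property shows that $m$ is $L^\infty(Y)$-linear. It is clearly positive and unital.

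Finally, $\Phi(\sigma(\xi))$ commutes with $\rho(B)$. So \eqref{eq:cov} gives
\[
 u_B\,\Phi(\sigma(\xi))\,u_B^*=\Phi(\sigma(B\cdot\xi))\,\rho(r(B)).
\]
Compressing to $K_0$ and using Step 2, we obtain
\[
 B\cdot m(\xi)=\kappa(B)m(\xi)\kappa(B)^*=m(B\cdot\xi)1_{r(B)}=m(B\cdot\xi).
\]
Thus $m$ is an invariant mean.
\end{proof}

A groupoid that is strongly amenable at infinity has an exact reduced $C^*$-algebra. So Theorem \ref{thm:amenable} contains the second countable ample case of the main theorem of \cite{Kranz}. It also turns the amenability assumption in \cite[Theorem 5.6]{LMS} into part of the conclusion.

\begin{thm}\label{thm:final}
Suppose that $C^*_r(\Gt(S))$ is locally reflexive, and that $\Gt(S)$ is Hausdorff or has amenable isotropy groups. Then $I\mapsto\J_I$ is a lattice isomorphism from the saturated ideals of $S$ onto the ideals of $C^*(\Gt(S))$ if and only if all of the following hold.
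\begin{enumerate}
\item $S$ satisfies Condition (K) and the weak trapping condition.
\item $\Gt(S)$ is amenable.
\item The singular ideal of $C^*_r(\Gt(S/I))$ is zero for each saturated ideal $I$.
\end{enumerate}
In the Hausdorff case, (3) is automatic.
\end{thm}

\begin{proof}
If (1)--(3) hold, then each $\Gt(S/I)$ is amenable, so its full and reduced algebras agree. Theorem \ref{thm:ideals} applies. Conversely, if the map is an isomorphism, Theorem \ref{thm:ideals} gives (1) and (3). With $I=\{0\}$, it also gives $C^*(\Gt(S))=C^*_r(\Gt(S))$. Theorem \ref{thm:amenable} then gives (2).
\end{proof}

We do not claim that amenability is necessary without the hypotheses of Theorem \ref{thm:final}. In that generality the exact criterion is Theorem \ref{thm:ideals}, and in the $C^*$-case we have not reduced its condition on singular elements to a combinatorial property of $S$.

\end{document}
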